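\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\Delta}
\newcommand{\gt}{\overline{t}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fr}{Fr}
\numberwithin{equation}{section}

\title{A short proof of the openness of uniform K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

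\begin{document}

\begin{abstract}
Blum and Liu proved that the stability threshold and the global log canonical
threshold are lower semicontinuous in families of polarized klt pairs, and
deduced that uniform K-stability of $\Q$-Fano varieties is Zariski open. We give
a short proof of these results in their original generality. The main step uses
Kawamata--Viehweg vanishing to round down the valuation vector of a
$\Q$-divisor along a flag of hyperplane sections. A pigeonhole count then
expresses each threshold as an explicit supremum of lower semicontinuous
functions.
\end{abstract}

\maketitle

\begin{center}
\emph{The ground field $k$ is algebraically closed and has characteristic zero.}
\end{center}

\section{Introduction}

This article concerns the locus of uniformly K-stable fibers in a family of
$\Q$-Fano varieties. The openness of this locus is one of the steps in the
construction of moduli spaces of Fano varieties. It was established by Blum and
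Liu in the following form.

\begin{mainthm}[{\cite[Theorem A]{BL22}}]\label{t:A}
Let $T$ be a normal variety and $\pi\colon X\to T$ a flat projective family of
varieties whose fibers are normal and connected. Suppose that $-K_{X/T}$ is
$\Q$-Cartier and $\pi$-ample.
\begin{itemize}
\item[(1)] The points $t\in T$ whose geometric fiber $X_{\gt}$ is uniformly
K-stable form a Zariski open set.
\item[(2)] The points $t\in T$ for which $X_{\gt}$ is K-semistable form a
countable intersection of Zariski open sets.
\end{itemize}
\end{mainthm}

Both notions of stability are detected by the stability threshold $\delta$ of
Fujita and Odaka \cite{FO18,BJ20}. The substance of Theorem \ref{t:A} is
therefore the next statement, which allows any polarization and also covers the
global log canonical threshold $\alpha$. The definitions are recalled in
\S\ref{s:prelim} and \S\ref{s:thresholds}.

\begin{mainthm}[{\cite[Theorems B, 6.3, and 6.6]{BL22}}]\label{t:B}
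For a projective $\Q$-Gorenstein family of klt pairs $\pi\colon(X,\D)\to T$
over a normal base and a $\pi$-ample Cartier divisor $L$, both
$\delta(X_{\gt},\D_{\gt};L_{\gt})$ and $\alpha(X_{\gt},\D_{\gt};L_{\gt})$ are
lower semicontinuous functions of $t\in T$.
\end{mainthm}

The two thresholds are limits of invariants $\delta_m$ and $\alpha_m$ of the
linear systems $|mL|$, and the difficulty is to carry semicontinuity through the
limit. The argument of \cite{BL22} starts from the uniform Fujita approximation
theorem of \cite{BJ20}, which rests on subadditivity of multiplier ideals on
singular varieties. It adds bounds for $\alpha$ in families, an effective
birationality statement, and a finiteness theorem for Hilbert functions. It also
replaces $\delta_m$ by an invariant $\widehat\delta_m$ defined through
filtrations and graded sequences of ideals. The same scheme was adapted to
higher moments in \cite{Zha20}. For log Fano pairs, boundedness of complements
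gives the further information that $\min\{1,\delta\}$, and even
$\min\{\frac{n+1}{n},\delta\}$ in dimension $n$, is constructible
\cite{BLX22,LXZ22}. Those results are deeper and do not cover general
polarizations.

We use none of these tools. The passage to the limit is made by a formula on a
single variety.

\begin{mainthm}\label{t:C}
Let $(X,\D)$ be a projective klt pair of dimension $n\geq1$ and $L$ an ample
Cartier divisor. Choose a very ample divisor $H$ and an integer $c>0$ such that
$cL-K_X-\D-nH$ is ample. For $m\geq1$, put
\[
\theta_m:=\frac{h^0(X,\cO_X((m+c)L))}{m^n\,(L^n)/n!}.
\]
Then the sequence $(\delta_m)$ converges, and
\[
\frac1\delta=\inf_{m\geq1}\ \frac{\theta_m}{m}
   \left(\frac{m+c}{\delta_{m+c}}+1\right),
\qquad
\frac1\alpha=\inf_{m\geq1}\ \frac{1}{m}
   \left(\frac{m+c}{\alpha_{m+c}}+1\right).
\]
\end{mainthm}

In a family, $c$ and $\theta_m$ can be taken to be the same for all fibers. Thus
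Theorem \ref{t:B} reduces to the semicontinuity of $\delta_m$ and $\alpha_m$.
The whole proof has three steps.

\begin{itemize}
\item[(1)] Let $\nu$ be the valuation vector along a flag of hyperplane
sections. Given a section $s$ of $pL$, we construct a section $s'$ of $(m+c)L$
with
\[
\nu(s')=\lfloor \tfrac mp\,\nu(s)\rfloor
\quad\text{and}\quad
\ord_E(s')>\tfrac mp\ord_E(s)-A_{X,\D}(E)
\]
for every divisor $E$ over $X$ (Lemma \ref{l:round}).
\item[(2)] The dimension of a space of sections is its number of valuation
vectors, and rounding identifies at most $\lceil p/m\rceil^n$ such vectors.
This compares $\delta_p$ with $\delta_{m+c}$ (Proposition \ref{p:compare}).
Theorem \ref{t:C} follows as $p\to\infty$.
\item[(3)] The invariant $\delta_m$ is itself lower semicontinuous, because the
map from bases to flags is open and the space of flags is proper
(Proposition \ref{p:deltam}).
\end{itemize}

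Apart from foundational facts (resolution, Bertini, adjunction, and cohomology
and base change), the proof of Theorem \ref{t:B} quotes two results:
Kawamata--Viehweg vanishing and the semicontinuity of the log canonical
threshold of a divisor. The short deduction of Theorem \ref{t:A} from
Theorem \ref{t:B} is the one in \cite{BL22}.

Several of the ideas have earlier sources. Lowering the degree at the cost of
one log discrepancy is a familiar use of multiplier ideals
\cite{DEL00,ELS03,BJ20}, and our lifting step is the standard extension argument
from a divisor; see \cite[\S9.5]{Laz04} and \cite{EP08}. The closest precedent
we know for (1) is due to Deng \cite{Den15}. He applies the Ohsawa--Takegoshi
theorem along a flag to realize a multiple of the valuation vector of a K\"ahler
current by a section of some power of the line bundle. In (1) the power is fixed
in advance, and the vanishing along every $E$ is controlled. Counting valuation
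vectors comes from the theory of Okounkov bodies \cite{LM09}, which was applied
to $\delta$ in \cite{BJ20}. Flag varieties are used in both \cite{BJ20} and
\cite{BL22}, and a version of the semicontinuity of $\delta_m$, checked over
discrete valuation rings, appears in \cite{AH26}. To our knowledge, the rounding
and counting argument and Theorem \ref{t:C} are new.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
Varieties are integral, and points of a base $T$ need not be closed. By a
\emph{pair} $(X,\D)$ we mean a normal variety with an effective $\Q$-divisor for
which $K_X+\D$ is $\Q$-Cartier. The log discrepancy of a prime divisor $E$ over
$X$ is written $A_{X,\D}(E)$ or $A(E)$. It is defined even if $\D$ is not
effective, and we call $(X,\D)$ \emph{sub-klt} when all log discrepancies are
positive. A sub-klt pair with $\D\geq0$ is \emph{klt}.

If $f\colon Y\to X$ is a resolution and $K_Y+\D_Y=f^*(K_X+\D)$, then $(X,\D)$ is
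sub-klt as soon as $\D_Y$ is bounded above by a divisor with simple normal
crossing (snc) support and coefficients $<1$ \cite[\S2.3]{KM98}.

For a $\Q$-Cartier $\Q$-divisor $D$ we have
$A_{X,\D+D}(E)=A_{X,\D}(E)-\ord_E(D)$. When $(X,\D)$ is klt and $D\geq 0$, the
log canonical threshold is
\[
\lct(X,\D;D)=\inf_E\frac{A_{X,\D}(E)}{\ord_E(D)}.
\]
Round-downs $\lfloor\cdot\rfloor$ and fractional parts $\{\cdot\}$ of vectors
and divisors are taken coefficientwise.

\subsection{Vanishing}
We need the Kawamata--Viehweg theorem only on smooth varieties.

\begin{theorem}[{\cite[Theorem 9.1.18]{Laz04}}]\label{t:KV}
Let $Y$ be a smooth projective variety, $\Theta$ a $\Q$-divisor with snc support
and coefficients in $[0,1)$, and $N$ a Cartier divisor. If $N-K_Y-\Theta$ is nef
and big, then $H^i(Y,\cO_Y(N))=0$ for $i>0$.
\end{theorem}

\subsection{Families of klt pairs}
As in \cite{BL22}, a \emph{$\Q$-Gorenstein family of klt pairs over a normal
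base} consists of a flat surjective morphism $\pi\colon X\to T$ of normal
varieties, with normal connected fibers, and a $\Q$-divisor $\D$ whose support
contains no fiber. One requires that $K_{X/T}+\D$ be $\Q$-Cartier and that every
fiber $(X_t,\D_t)$ be a klt pair. A subscript $\gt$ denotes base change to an
algebraic closure $k(\gt)$ of $k(t)$. We ignore the trivial case of relative
dimension zero.

\begin{theorem}[{\cite[Lemma 8.10]{KP17}; see also \cite{Amb16}}]\label{t:lct}
Let $(X,\D)\to T$ be a projective family as above and $D$ an effective
$\Q$-Cartier $\Q$-divisor on $X$ containing no fiber. Then
$t\mapsto\lct(X_{\gt},\D_{\gt};D_{\gt})$ is lower semicontinuous and has finite
image. In particular, the locus where it is $\geq a$ is open for every $a\in\R$.
\end{theorem}

\subsection{Flags of hyperplane sections}\label{ss:flags}
Let $(X,\D)$ be a projective pair of dimension $n\geq1$ and $H$ a very ample
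divisor. Starting from $(X_0,\D_0)=(X,\D)$, choose for $1\leq i\leq n-1$ a
general divisor $X_i\subset X_{i-1}$ in the linear system of $H|_{X_{i-1}}$. By
Bertini's theorem, $X_i$ is a normal variety not contained in $\Supp\D_{i-1}$.
Adjunction gives a pair $(X_i,\D_i)$, where $\D_i=\D_{i-1}|_{X_i}$ and
\[
K_{X_i}+\D_i=(K_{X_{i-1}}+\D_{i-1}+X_i)|_{X_i}.
\]
Finally, let $X_n=\{x\}$ be a closed point of the smooth curve $X_{n-1}$ outside
$\Supp\D_{n-1}$.

The \emph{valuation vector} $\nu(D)\in\Q_{\geq0}^n$ of an effective $\Q$-Cartier
$\Q$-divisor $D$ is defined recursively. Its first entry is $a=\ord_{X_1}(D)$.
Its remaining entries form the valuation vector of $(D-aX_1)|_{X_1}$ for the
flag $X_1\supset\dots\supset X_n$. The map $\nu$ is additive, commutes with
multiplication by positive rationals, and sends $X_1$ to $(1,0,\dots,0)$.

For a nonzero section $s$ of a line bundle, put $\nu(s):=\nu(\{s=0\})\in\Z^n$.
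Each $X_i$ is Cartier in $X_{i-1}$, so $X$ is smooth at $x$ and has local
coordinates in which $X_i=\{z_1=\dots=z_i=0\}$. Then $\nu(s)$ is the
lexicographically smallest exponent in the Taylor expansion of $s$. Gaussian
elimination shows that
\begin{equation}\label{e:count}
\#\,\nu(V\setminus\{0\})=\dim V
\end{equation}
for every linear space $V$ of global sections (cf.\ \cite[\S1.1]{LM09}).

\section{Thresholds}\label{s:thresholds}

Let $(X,\D)$ be a projective klt pair and $L$ an ample Cartier divisor. Write
$R_m=H^0(X,\cO_X(mL))$ and $N_m=\dim R_m$. Invariants indexed by $m$ are
considered only when $N_m>0$, and reciprocals are taken in $[0,+\infty]$.

\subsection{The global log canonical threshold}
This is $\alpha=\alpha(X,\D;L):=\inf_m\alpha_m$, where
\[
\alpha_m:=\inf_{G\in|mL|}\lct(X,\D;\tfrac1mG).
\]

\subsection{The stability threshold}
A basis $s_1,\dots,s_{N_m}$ of $R_m$ determines the \emph{$m$-basis type divisor}
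$D=\frac1{mN_m}\sum_i\{s_i=0\}$. Let $\delta_m$ be the infimum of $\lct(X,\D;D)$
over all such divisors, and put $\delta=\delta(X,\D;L):=\limsup_m\delta_m$.

For a prime divisor $E$ over $X$ and $\lambda\in\R$, put
\[
\cF_E^\lambda R_m:=\{s\in R_m\mid\ord_E(s)\geq\lambda\},
\qquad
S_m(E):=\frac1{mN_m}\int_0^\infty\dim\cF_E^\lambda R_m\,d\lambda.
\]
As observed in \cite{FO18}, every $m$-basis type divisor satisfies
\begin{equation}\label{e:basis}
\ord_E(D)=\frac1{mN_m}\int_0^\infty\#\{i\mid s_i\in\cF_E^\lambda R_m\}\,d\lambda
\ \leq\ S_m(E),
\end{equation}
with equality if each $\cF_E^\lambda R_m$ is spanned by part of the basis. Such
bases exist, so
\begin{equation}\label{e:deltam}
\frac1{\delta_m}=\sup_E\frac{S_m(E)}{A(E)}.
\end{equation}

When $-K_X-\D$ is ample, one defines
$\delta(X,\D):=r\,\delta(X,\D;-r(K_X+\D))$ for any integer $r>0$ making
$r(K_X+\D)$ Cartier. The following consequence of the valuative criterion of
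Fujita and Li \cite{Fuj19,Li17} will be used only to pass from
Theorem \ref{t:B} to K-stability.

\begin{theorem}[{\cite{FO18}, \cite[Theorem B]{BJ20}; see \cite{CP21} for pairs}]
\label{t:criterion}
A projective klt pair $(X,\D)$ with $-K_X-\D$ ample is uniformly K-stable
exactly when $\delta(X,\D)>1$, and K-semistable exactly when
$\delta(X,\D)\geq1$.
\end{theorem}

\section{Convergence results}

In this section we prove Theorem \ref{t:C}. It will follow from an inequality
between two finite levels.

\begin{proposition}\label{p:compare}
In the setting of Theorem \ref{t:C}, let $m,p\geq1$ be integers with $N_p>0$.
Then $N_{m+c}>0$,
\begin{equation}\label{e:alphacomp}
\frac1{\alpha_p}\leq\frac1m\left(\frac{m+c}{\alpha_{m+c}}+1\right),
\end{equation}
and every prime divisor $E$ over $X$ satisfies
\begin{equation}\label{e:Scomp}
S_p(E)\leq\frac{\lceil p/m\rceil^nN_{m+c}}{N_p}\cdot
\frac{(m+c)S_{m+c}(E)+A(E)}{m}.
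\end{equation}
\end{proposition}

\subsection{Rounding divisors along a flag}
The geometric content of the proposition is the next lemma.

\begin{lemma}\label{l:round}
Let $(X,\D)$, $H$, and $X_\bullet$ be as in \S\ref{ss:flags}. Let $D$ be an
effective $\Q$-Cartier $\Q$-divisor and $M$ a Cartier divisor such that
\[
Q:=M-(K_X+\D+D)-nH
\]
is ample. Then there is $G\in|M|$ such that $\nu(G)=\lfloor\nu(D)\rfloor$ and
$(X,\D+D-G)$ is sub-klt.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, the degree of $M-\lfloor\D+D\rfloor$ is an
integer greater than $\deg K_X+\deg H$, hence at least twice the genus. This
divisor is therefore base point free, and its linear system has a member $G'$
avoiding $x$. Put $G=G'+\lfloor\D+D\rfloor$. Then $\D+D-G\leq\{\D+D\}$, and
$\ord_x(G)=\lfloor\ord_x(D)\rfloor$ because $x\notin\Supp\D$.

Now let $n\geq2$, and write $D=aX_1+D'$ with $X_1\not\subset\Supp D'$.
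Subtracting $\lfloor a\rfloor X_1$ from $D$ and $M$ does not change $Q$, and we
can add it back to $G$ afterwards. So we may assume $0\leq a<1$. Put
$D_1=D'|_{X_1}$. The divisor
\[
M|_{X_1}-(K_{X_1}+\D_1+D_1)-(n-1)H|_{X_1}\ \sim_\Q\ (Q+aH)|_{X_1}
\]
is ample. By induction, there is an effective divisor $G_1\sim M|_{X_1}$ such
that $\nu(G_1)=\lfloor\nu(D_1)\rfloor$ and $(X_1,\D_1+D_1-G_1)$ is sub-klt. We
will extend $G_1$ to $X$.

Take a projective log resolution $f\colon Y\to X$ of $(X,\D+X_1+D')$. Let $W$ be
the strict transform of $X_1$ and $g\colon W\to X_1$ the induced morphism.
Define $B$ by
\[
K_Y+W+B=f^*(K_X+\D+X_1+D').
\]
Then $W\not\subset\Supp B$, the divisor $W+\Supp B$ is snc, and $f_*B=\D+D'$.
By adjunction,
\[
K_W+B|_W-g^*G_1=g^*(K_{X_1}+\D_1+D_1-G_1).
\]
Hence $B|_W-g^*G_1$ has coefficients $<1$. Since $g^*G_1$ is integral, this
means
\begin{equation}\label{e:effective}
g^*G_1\geq\lfloor B|_W\rfloor=\lfloor B\rfloor|_W,
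\end{equation}
where the equality comes from the snc condition.

Put $P=f^*M-\lfloor B\rfloor$. The divisor
\[
(P-W)-K_Y-\{B\}=f^*(M-K_X-\D-X_1-D')\ \sim_\Q\ f^*\bigl(Q+(n-1+a)H\bigr)
\]
is nef and big. Theorem \ref{t:KV} gives $H^1(Y,\cO_Y(P-W))=0$, so every section
of $P|_W$ extends to $Y$. By \eqref{e:effective}, there is $\Gamma\in|P|$ not
containing $W$ with $\Gamma|_W=g^*G_1-\lfloor B\rfloor|_W$. As
$\Gamma+\lfloor B\rfloor\sim f^*M$, we can write
\[
\Gamma+\lfloor B\rfloor=f^*G
\]
for a Cartier divisor $G\sim M$. This divisor is effective, since
$G=f_*\Gamma+\lfloor\D+D'\rfloor$. It does not contain $X_1$, and restricting to
$W$ shows that $G|_{X_1}=G_1$. Therefore
\[
\nu(G)=(0,\nu(G_1))=\lfloor(a,\nu(D_1))\rfloor=\lfloor\nu(D)\rfloor.
\]
Finally,
\[
f^*(K_X+\D+D-G)-K_Y=W+\{B\}-\Gamma-(1-a)f^*X_1\ \leq\ aW+\{B\}.
\]
The last divisor has snc support and coefficients $<1$, so $(X,\D+D-G)$ is
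sub-klt.
\end{proof}

\subsection{Proofs of Proposition \ref{p:compare} and Theorem \ref{t:C}}

\begin{proof}[Proof of Proposition \ref{p:compare}]
Fix a flag as in \S\ref{ss:flags}. For $0\neq s\in R_p$, apply
Lemma \ref{l:round} to $D=\frac mp\{s=0\}$ and $M=(m+c)L$. This is allowed
because $Q\sim_\Q cL-K_X-\D-nH$. We obtain $0\neq s'\in R_{m+c}$ with
\begin{equation}\label{e:round}
\nu(s')=\lfloor\tfrac mp\,\nu(s)\rfloor
\quad\text{and}\quad
\tfrac mp\ord_E(s)<\ord_E(s')+A(E)\ \text{ for all }E.
\end{equation}
Since $\ord_E(s')\leq(m+c)A(E)/\alpha_{m+c}$, inequality \eqref{e:alphacomp}
follows.

Next, fix $E$ and $\lambda\geq0$. By \eqref{e:round}, the map
$u\mapsto\lfloor\frac mpu\rfloor$ on $\Z^n$ sends the valuation vectors of
$\cF_E^{p\lambda/m}R_p$ to valuation vectors of $\cF_E^{\lambda-A(E)}R_{m+c}$.
Each fiber of this map is the set of lattice points in a half-open cube of side
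$p/m$, so it has at most $\lceil p/m\rceil^n$ elements. By \eqref{e:count},
\[
\dim\cF_E^{p\lambda/m}R_p\ \leq\
\lceil p/m\rceil^n\,\dim\cF_E^{\lambda-A(E)}R_{m+c}.
\]
The space on the right is all of $R_{m+c}$ when $\lambda\leq A(E)$. Integrating
over $\lambda\geq0$ thus gives
\[
mN_pS_p(E)\leq\lceil p/m\rceil^nN_{m+c}\bigl(A(E)+(m+c)S_{m+c}(E)\bigr),
\]
which is \eqref{e:Scomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Since $N_p=(L^n)p^n/n!+O(p^{n-1})$, the first factor on the right of
\eqref{e:Scomp} tends to $\theta_m$ as $p\to\infty$, and $\theta_m\to1$ as
$m\to\infty$. Divide \eqref{e:Scomp} by $A(E)$, take the supremum over $E$ using
\eqref{e:deltam}, and then let $p\to\infty$. This gives the first inequality in
\[
\limsup_{p\to\infty}\frac1{\delta_p}
\ \leq\ \inf_{m\geq1}\frac{\theta_m}m\left(\frac{m+c}{\delta_{m+c}}+1\right)
\ \leq\ \liminf_{m\to\infty}\frac1{\delta_m}.
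\]
The second holds because the infimum of a sequence is at most its lower limit.
Hence all three terms agree, which proves the assertions about $\delta$.
Likewise, \eqref{e:alphacomp} gives
\[
\frac1\alpha=\sup_p\frac1{\alpha_p}
\ \leq\ \inf_{m\geq1}\frac1m\left(\frac{m+c}{\alpha_{m+c}}+1\right)
\ \leq\ \liminf_{m\to\infty}\frac1{\alpha_m}\ \leq\ \frac1\alpha.\qedhere
\]
\end{proof}

\section{Lower semicontinuity results}

Let $\pi\colon(X,\D)\to T$ and $L$ be as in Theorem \ref{t:B}, and let $n$ be
the relative dimension. We write $\alpha_m(t)$, $\delta_m(t)$, $\alpha(t)$, and
$\delta(t)$ for the invariants of $(X_{\gt},\D_{\gt};L_{\gt})$.

Choose a multiple $H$ of $L$ that is very ample on every fiber. Then choose an
integer $c>0$ so large that $cL-K_{X/T}-\D-nH$ is $\pi$-ample and
$R^i\pi_*\cO_X(mL)=0$ for all $i>0$ and $m>c$. For $m>c$, the sheaf
$\cV_m:=\pi_*\cO_X(mL)$ is locally free and compatible with base change. It is
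nonzero by Proposition \ref{p:compare}. Thus Theorem \ref{t:C} applies to all
geometric fibers with the same $c$ and the same numbers $\theta_m$.

Below we use that log canonical thresholds are unchanged by extensions of
algebraically closed fields, as one sees on a log resolution.

\subsection{Semicontinuity of the thresholds}

\begin{proposition}\label{p:deltam}
For $m>c$, the functions $\alpha_m$ and $\delta_m$ are lower semicontinuous
on $T$.
\end{proposition}

\begin{proof}
It is enough to show that $\{\alpha_m<a\}$ and $\{\delta_m<a\}$ are closed for
every $a>0$. Indeed, for any function $\varphi$, the set $\{\varphi>b\}$ is the
union of the sets $\{\varphi\geq a\}$ with $a>b$.

For $\alpha_m$ we argue as in \cite[Proposition 6.2]{BL22}. The bundle of lines
in $\cV_m$ parametrizes the divisors $G\in|mL_{\gt}|$. By Theorem \ref{t:lct},
applied to the universal divisor, the condition
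$\lct(X_{\gt},\D_{\gt};\frac1mG)<a$ defines a closed subset of this bundle. Its
image in $T$ is $\{\alpha_m<a\}$, which is closed by properness.

For $\delta_m$, consider the morphisms
\[
\Fr\xrightarrow{\ q\ }\Fl\xrightarrow{\ \rho\ }T.
\]
Here $\Fr$ is the bundle of ordered bases of $\cV_m$, $\Fl$ is the bundle of
complete flags, and $q$ sends a basis $(s_i)$ to the flag of subspaces
$\langle s_1,\dots,s_j\rangle$. The map $\rho$ is proper. The map $q$ is a
torsor under the group of invertible upper triangular matrices, so it is open
and surjective.

The variety $\Fr$ is normal, and $X\times_T\Fr$ carries a universal $m$-basis
type divisor. By Theorem \ref{t:lct}, the bases whose divisor has log canonical
threshold $\geq a$ form an open set $U\subseteq\Fr$. Hence
$Z:=\Fl\setminus q(U)$ is closed. Since $k(\gt)$ is algebraically closed, a flag
over $k(\gt)$ lies in $Z$ exactly when \emph{every} basis over $k(\gt)$ inducing
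it has threshold $<a$. We claim that
\[
\rho(Z)=\{t\in T\mid\delta_m(t)<a\}.
\]
As $\rho$ is proper, this will finish the proof.

If $t\in\rho(Z)$, then $Z_{\gt}$ has a $k(\gt)$-point, and any basis inducing
that flag shows that $\delta_m(t)<a$. Conversely, suppose $\delta_m(t)<a$. By
\eqref{e:deltam}, some divisor $E$ over $X_{\gt}$ satisfies $A(E)<aS_m(E)$.
Refine the filtration $\cF_E$ of $H^0(X_{\gt},\cO_{X_{\gt}}(mL_{\gt}))$ to a
complete flag. For every basis inducing this flag, equality holds in
\eqref{e:basis}, so its divisor has threshold at most $A(E)/S_m(E)<a$. The flag
therefore lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
By Proposition \ref{p:deltam}, the functions $1/\delta_{m+c}$ and
$1/\alpha_{m+c}$ are upper semicontinuous on $T$ for all $m\geq1$. Since $c$ and
$\theta_m$ do not depend on $t$, Theorem \ref{t:C} exhibits $1/\delta$ and
$1/\alpha$ as infima of upper semicontinuous functions. They are therefore upper
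semicontinuous.
\end{proof}

\subsection{Openness of uniform K-stability}
We first treat log Fano pairs.

\begin{theorem}[{\cite[Theorem 6.8]{BL22}}]\label{t:log}
Let $\pi\colon(X,\D)\to T$ be a projective $\Q$-Gorenstein family of klt pairs
over a normal base, with $-K_{X/T}-\D$ ample over $T$. Then the locus where
$(X_{\gt},\D_{\gt})$ is uniformly K-stable is open, and the locus where it is
K-semistable is a countable intersection of open sets.
\end{theorem}

\begin{proof}
Theorem \ref{t:B}, applied to a Cartier multiple of $-K_{X/T}-\D$, shows that
$\varphi(t):=\delta(X_{\gt},\D_{\gt})$ is lower semicontinuous. By
Theorem \ref{t:criterion}, the two loci are $\{\varphi>1\}$ and
$\bigcap_{j\geq1}\{\varphi>1-1/j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
A normal projective variety with ample $\Q$-Cartier anticanonical divisor is klt
if it is K-semistable \cite[Theorem 1.3]{Oda13}, and in particular if it is
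uniformly K-stable. Both loci thus lie in the set $T^\circ$ of points with klt
geometric fiber, which is open \cite[Corollary 4.10]{Kol13}. Now apply
Theorem \ref{t:log} over $T^\circ$, with $\D=0$.
\end{proof}

\subsection{A uniform rate}
We end with a by-product that was not needed above. For divisorial valuations,
it is an effective form of \cite[Theorem 5.13]{BL22}. On a fixed variety, Peng
\cite{Pen25} proved the two-sided estimate $|\delta_m-\delta|=O(1/m)$, even for
big $L$, using quasi-monomial minimizers. We obtain one side, for ample $L$,
uniformly in families. Write $S(E):=\limsup_pS_p(E)$.

\begin{corollary}
In the setting of Theorem \ref{t:B}, there is a constant $C$ such that
\[
\frac1{\delta(t)}\leq\frac1{\delta_m(t)}+\frac Cm
\quad\text{and}\quad
S(E)\leq S_m(E)+\frac CmA(E)
\]
for all $m>c$, all $t\in T$, and all prime divisors $E$ over $X_{\gt}$.
\end{corollary}

\begin{proof}
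Let $(y,y_m)$ be either $(1/\delta(t),1/\delta_m(t))$ or
$(S(E)/A(E),S_m(E)/A(E))$. Since $\theta_m=1+O(1/m)$, Theorem \ref{t:C} and
\eqref{e:Scomp}, with $m-c$ in place of $m$, give $y\leq y_m+C_1(y_m+1)/m$ for a
constant $C_1$ depending only on the family. In both cases $y\leq1/\delta(t)$,
by \eqref{e:deltam} and the convergence of $\delta_p(t)$.

Theorem \ref{t:lct}, applied over the bundle of bases of $\cV_{c+1}$, bounds
$\delta_{c+1}(t)$ away from zero. So $1/\delta(t)\leq C_2$ for some constant
$C_2$, by Theorem \ref{t:C}. If $y_m\geq y$ there is nothing to prove. Otherwise
$y_m\leq C_2$, and $C=C_1(C_2+1)$ works.
\end{proof}

\end{document}
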